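# Woeginger's Hiking Problem in Near-Cubic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $n$ hikers accepts an interval of group sizes. Woeginger's hiking problem asks for a partition in which everyone accepts the size of their group. The best known algorithm takes $O(n^5)$ time. We give a deterministic combinatorial algorithm that takes $O(n^3\log^3 n)$ time. We also reduce $k$-Clique to the problem. The reduction shows that the exponent 3 is optimal for combinatorial algorithms unless the combinatorial $k$-Clique hypothesis fails.

## 1. Introduction

An instance of **Hiking** consists of agents $1,\dots,n$ and integers $1\le \ell_i\le r_i\le n$. Agent $i$ *accepts* the sizes in $[\ell_i,r_i]$. A *group* is a nonempty set $G$ of agents who all accept $|G|$. A *packing* is a family of disjoint groups. A packing that contains every agent is a *wonderful partition*. The task is to find one or to report that none exists.

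### Previous work

Woeginger [1] asked whether Hiking is solvable in polynomial time. Constantinescu, Lenzner, Reiffenhäuser, Schmand and Varricchio [2] gave an $O(n^5)$ algorithm. It adapts the capacitated stabbing algorithm of Even et al. [3], which builds on a decomposition of Baptiste [4].

I know of no later improvement and no superlinear conditional lower bound. The table in [2] has $\Theta(n^4)$ entries, so no faster way of filling it, including fast matrix multiplication, can beat $n^4$.

### New results

**Theorem 1.** Hiking can be solved deterministically in $O(n^3\log^3 n)$ time on a word RAM. This includes constructing the partition.

**Theorem 2.** Fix $k\ge1$. Given a graph on $V$ vertices, one can construct in $O(V^{k+4})$ time a Hiking instance with $O(V^{k+4})$ agents that has a wonderful partition if and only if the graph has a $3k$-clique.

Thus an $O(n^c)$ algorithm for Hiking finds $3k$-cliques in $O(V^{c(k+4)})$ time. The *combinatorial $k$-Clique hypothesis* says that no combinatorial algorithm finds $k$-cliques in $O(V^{k-\varepsilon})$ time. "Combinatorial" has its usual informal meaning, which excludes fast matrix multiplication; see [5].

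Under this hypothesis, Theorem 1 is optimal among combinatorial algorithms up to a factor $n^{o(1)}$. Moreover, any algorithm with $c$ below the matrix multiplication exponent $\omega$ would beat the Nešetřil–Poljak bound [6] for large cliques. Some other fine-grained hypotheses have recently been reported false (see [8, 9]), so we state Theorem 2 as an unconditional reduction.

The binary-search reduction in [2, Section 4] also gives the following, where the previous bound was $O(n^5\log n)$.

**Corollary 3.** In an anonymous hedonic game whose costs are single-peaked in the natural order of sizes, a partition of minimum egalitarian cost can be found in $O(n^3\log^4 n)$ time.

### Approach and credit

We first show that exact partitions are not needed. It suffices to find a packing that has enough *groups* in every range of sizes (Section 3). This slack lets us divide the states of a three-index dynamic program into only $O(n^2\log^2 n)$ *epochs* (Section 4). Each state stores three intervals, which only grow within an epoch. The full recurrence is evaluated only $O(\log n)$ times per epoch (Sections 5–8).

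The earliest-due-date decomposition in Lemma 11 comes from [2, 3, 4]. The greedy procedure in Section 2 follows the lazy activation principle of Chang, Gabow and Khuller [7]. The outline of the reduction, with three lists of cliques compared in a nested pattern, follows [5, 6].

**Conventions.** All intervals are sets of integers. Agents are sorted so that $r_1\le\dots\le r_n$. Agent $i$ *lies in* $(x,y]$ if $x<\ell_i\le r_i\le y$. For a packing $P$, let $P(x,y)$ be the number of its groups with size in $(x,y]$.

## 2. Covering by bins

A *bin of size $s$* holds at most $s$ agents, all of whom accept $s$. Let $\kappa(S)$ be the least number of bins that cover the set $S$. This function is monotone and subadditive.

The *greedy procedure* processes $S$ in index order. It puts agent $i$ into the earliest non-full bin whose size $i$ accepts. If there is none, it opens a bin of size $r_i$ for $i$. Let $\mu_1(S)\le\mu_2(S)\le\cdots$ be the sizes of the bins opened, padded with $\infty$.

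**Lemma 4.**

(a) Suppose all agents of $S$ have $\ell_i>x_0\ge 0$, and agent $z$ opens bin $m$. Then there are $m'<m$, an integer $x$ with $x_0\le x<\ell_z$, and a set $T\subseteq S$ such that:

- $\mu_j(S)\le x$ exactly for $j\le m'$;
- all agents of $T$ lie in $(x,\mu_m(S)]$, and $|T|=1+\sum_{m'<j<m}\mu_j(S)$;
- $\mu_j(T)=\mu_{m'+j}(S)$ for $1\le j\le m-m'$.

(b) For every $y$, we have $\kappa(\{i\in S:r_i\le y\})=|\{j:\mu_j(S)\le y\}|$. Hence $S\subseteq S'$ implies $\mu_j(S)\ge\mu_j(S')$.

*Proof.* (a) Let $m'$ be the last non-full bin when $z$ arrives, and let $x$ be its size. If there is none, put $m'=0$ and $x=x_0$. Let $T$ consist of $z$ and the contents of the full bins $m'+1,\dots,m-1$.

Every $i\in T$ has $\ell_i>x$. For $m'>0$ this holds because $i$ passed over the non-full bin $m'$. So no agent of $T$ accepts any of the first $m'$ bins. No agent outside $T$ entered a later bin before $z$ arrived. Hence the run on $T$ reproduces bins $m'+1,\dots,m$.

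(b) The run on $\{i\in S:r_i\le y\}$ is a prefix of the run on $S$. It therefore suffices to show that greedy is optimal on every set $S$. Let $s_1\le s_2\le\cdots$ be the sizes in any cover. We show by induction that, for each greedy bin $m$, the size $s_m$ exists and $s_m\le\mu_m(S)$.

Take $m',x,T$ from (a), with $x_0=0$. The first $m'$ bins of the cover have size at most $x$, so they contain no agent of $T$. Its bins $m'+1,\dots,m-1$ have total size less than $|T|$. So some bin of index at least $m$ contains an agent of $T$, and its size is at most $\mu_m(S)$. ∎

Define
$$\lambda_j(x)=\mu_j(\{i:\ell_i>x\}),\qquad \Lambda_d(x)=\sum_{j=1}^d\lambda_j(x),\qquad \kappa(x,y)=|\{j:\lambda_j(x)\le y\}|.$$
Then $\lambda_j(x)>x$, and $\lambda_j(x)$ is nondecreasing in both $j$ and $x$. The agents lying in $(x,y]$ have a minimum cover with bin sizes $\lambda_1(x),\dots,\lambda_{\kappa(x,y)}(x)$.

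## 3. A counting criterion

Call a packing $P$ *rich* if $P(x,y)\ge\kappa(x,y)$ for all $0\le x<y\le n$.

**Theorem 5.** A wonderful partition exists if and only if a rich packing exists. A rich packing can be turned into a wonderful partition in $O(n^3)$ time.

*Proof.* A wonderful partition is rich, because its groups are bins. Conversely, let $P$ be a rich packing that misses some agent. We construct a rich packing with one more agent.

*Choosing a group to enlarge.* Draw an arc $i\to i'$ if $i'$ belongs to a group whose size $i$ accepts. Let $Q$ consist of the unpacked agents and all agents reachable from them. Let $(x,y]$ be the leftmost maximal interval in the union of the intervals of the agents in $Q$. Then:

1. Every member of a group with size in $(x,y]$ belongs to $Q$ and lies in $(x,y]$.
2. Every agent with $\ell_i\le x$ is packed, in a group whose size is not in $(x,y]$.
3. Every agent of $Q$ lying in $(x,y]$ is reachable from an unpacked agent lying in $(x,y]$. This holds because the two ends of an arc have intersecting intervals.

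Let $s_1\le\dots\le s_d$ be the group sizes in $(x,y]$, and let $k=\kappa(x,y)$. Richness gives $d\ge k$ and $s_j\le\lambda_j(x)$ for $j\le k$. By 1 and 3, more than $s_1+\dots+s_d$ agents lie in $(x,y]$. At most $\Lambda_k(x)$ agents do. So there is a least $j\le k$ with $s:=s_j<\lambda_j(x)$.

We have $s+1\le y$. Also $s_i=\lambda_i(x)$ for $i<j$, so
$$\text{bins of sizes } s_1,\dots,s_{j-1}\text{ cover all agents lying in }(x,s]. \tag{1}$$
Choose an unpacked agent $z$ lying in $(x,y]$ from which a member of the $j$-th group is reachable. Let $A$ consist of $z$ and the members of the $d$ groups. Replace the size $s_j$ by $s+1$. The new sizes sum to $|A|$.

*The new sizes can be filled.* By Hall's theorem, it suffices to check the following for each $(u,v]\subseteq(x,y]$: the number of agents of $A$ lying in $(u,v]$ is at most the sum of the new sizes in $(u,v]$. The corresponding condition holds for $A\setminus\{z\}$ and the old sizes.

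- If $v\le s$, the condition follows from (1).
- If $u\le s<v$, the sum of the sizes has increased by at least one.
- If $s<u$, a violation requires that $z$ and all members of old groups with size in $(u,v]$ lie in $(u,v]$. Then every agent reachable from $z$ lies in $(u,v]$. This is impossible, since one of them accepts $s$.

So $A$ can be partitioned into groups of the new sizes.

*Richness is preserved.* Only the counts $P(u,s)$ with $u<s$ decrease. If $u\ge x$, then (1) shows that enough groups remain. Suppose $u<x$. By 2, the agents lying in $(u,s]$ with $\ell_i\le x$ are covered by the groups with size in $(u,x]$. Together with (1), this gives $\kappa(u,s)\le P(u,x)+j-1$. Again enough groups remain.

There are at most $n$ steps. Each takes $O(n^2)$ time, using the standard earliest-deadline rule to fill the new sizes. ∎

## 4. Boxes and epochs

Define the *box* $B(a,b,h)$, its cardinality, and a threshold:
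$$B(a,b,h)=\{i\le h: a<\ell_i\le b\},\qquad N(a,b,h)=|B(a,b,h)|,\qquad D(b)=|\{i:r_i<b\}|.$$
A *state* is a triple $(a,b,h)$ with $0\le a<b\le n$ and $D(b)\le h\le n$. We call $h$ its *height*. An agent $i$ of the box accepts $b$ exactly when $i>D(b)$. All values $N,\lambda,\Lambda$ can be tabulated in $O(n^3)$ time.

**Lemma 6.** In $O(n^3\log n)$ time one can partition $[D(b),n]$, for each pair $a<b$, into intervals called *$(a,b)$-epochs* with the following properties. Write $e(a,b,h)$ for the first element of the $(a,b)$-epoch containing $h$.

- **(E1)** If $a<t<b$, each $(a,b)$-epoch is contained in a $(t,b)$-epoch.
- **(E2)** Each $(a,b)$-epoch has at most $b$ elements.
- **(E3)** If $\lambda_d(a)\ge b$ and $N(a,b,e(a,b,h))\le\Lambda_{d-1}(a)+b$, then $N(a,b,h)\le\Lambda_d(a)$.
- **(E4)** The total number of epochs, over all pairs $(a,b)$, is $O(n^2\log^2 n)$.

*Proof.* Call $(x,d,b)$ *critical* if $d\ge1$, $x<b\le\lambda_d(x)$ and $\Lambda_d(x)<N(x,b,n)$. A critical triple satisfies $d<n/(x+1)$ and
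$$f_d(x):=\Lambda_d(x)+N(0,x,n)<n.$$
Let $i$ be the integer with $2^i\le\lambda_d(x)-b+1<2^{i+1}$. The *class* of the triple is $(d,b,i,\lfloor f_d(x)/2^i\rfloor)$.

For each nonempty class, let $x_0$ be the smallest $x$ in it. Let $\gamma$ be the least $h$ with $N(x_0,b,h)>\Lambda_d(x_0)$. Every triple $(x,d,b)$ of the class satisfies
$$N(x,b,\gamma-1)\le\Lambda_d(x)\qquad\text{and}\qquad N(x,b,\gamma)>\Lambda_{d-1}(x)+b. \tag{2}$$
The first inequality follows from $x\ge x_0$. For the second,
$$\begin{aligned}N(x,b,\gamma)&\ge\Lambda_d(x_0)+1-N(x_0,x,n)=\Lambda_d(x)+1-\bigl(f_d(x)-f_d(x_0)\bigr)\\&\ge\Lambda_d(x)+2-2^i\ \ge\ \Lambda_{d-1}(x)+b+1.\end{aligned}$$

Start an $(a,b)$-epoch at each of $D(b),D(b)+b,D(b)+2b,\dots$. Also start one at each $\gamma>D(b)$ that belongs to the class of a critical triple $(x,d,b)$ with $x\ge a$. Properties (E1) and (E2) are immediate.

If (E3) failed, then $(a,d,b)$ would be critical. By (2) its $\gamma$ would satisfy $e(a,b,h)<\gamma\le h$, a contradiction.

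For (E4), first fix $d$ and $i$. The quantity $\lfloor f_d(x)/2^i\rfloor$ takes at most $2n/2^i$ values. Every summand of $f_d(x)$ is nondecreasing in $x$. So for each of these values, $\lambda_d(x)$ ranges over at most $2^i$ consecutive integers, and $b$ over at most $2^{i+1}$. This gives at most $4n$ classes for each $(d,i)$.

Now fix $a$. Only $d<n/(a+1)$ and $i\le\log_2 n$ occur. Summed over $b$, the number of $(a,b)$-epochs is therefore
$$\sum_b O(n/b)+O\Bigl(\frac{n^2\log n}{a+1}\Bigr).$$
Summing over $a$ proves (E4). There are $O(n^2\log n)$ critical triples, and $O(n)$ time for each suffices for the construction. ∎

## 5. The algorithm

For every state we compute a set $Z(a,b,h)$ of integers. Informally, these are total numbers of places that can be offered to the box, including at least one group of size $b$. Their exact meaning is given in Section 6. The state is **certified** if $N(a,b,h)\in Z(a,b,h)$.

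We process the pairs $(a,b)$ by increasing $b-a$. Fix a pair and one of its epochs, with first element $e$.

**Window and closure.** Put $\Psi(a,b)=\sum_j\max\{0,b-\lambda_j(a)\}$. The *window* is
$$W=[N(a,b,e),\,N(a,b,e)+2b].$$
By (E2), every $h$ in the epoch satisfies
$$[N(a,b,h),\,N(a,b,h)+b]\subseteq W. \tag{3}$$
Split $W$ into *blocks* according to the value of $\lceil(z+\Psi(a,b))/b\rceil$ for $z\in W$. There are at most three blocks.

For a set $X$ of integers, let $\operatorname{cl}(X)$ be the set of $z\in W$ whose block contains an element of $X$ that is at most $z$. A set of this form is *closed*. It is a union of final segments of blocks, so it is stored in $O(1)$ words.

**The full recurrence.** Let $X_0=\{b,2b,\dots\}$ if $N(a,b,D(b))=0$, and let $X_0=\emptyset$ otherwise. For $h$ in the epoch, call $(t,g)$ *admissible* if $a<t<b$, $D(b)\le g\le h$, and $(a,t,g)$ is certified. Put
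$$X(t,g,h)=\{N(a,t,g)+z'+jb:\ z'\in Z(t,b,h),\ j\ge0,\ z'+jb\ge N(t,b,e)\},$$
$$F(h)=\operatorname{cl}\Bigl(X_0\cup\bigcup_{(t,g)\text{ admissible}}X(t,g,h)\Bigr).$$

**Checkpoints.** Evaluating $F$ at every height would be too slow. The *checkpoints* of the epoch are $e$ and, for each block $I$, the following heights if they exist:

- the first $h$ in the epoch with $\min I\in F(h)$;
- the first $h$ in the epoch with $N(a,b,h)\in I\cap F(h)$.

Call a state $(a,t,h)$ with $h>D(t)$ a *rise* if it is certified and $(a,t,h-1)$ is not. At a checkpoint, set $Z(a,b,h)=F(h)$. At every other height, set
$$Z(a,b,h)=Z(a,b,h-1)\ \cup\bigcup_{\substack{a<t<b\\ (a,t,h)\text{ a rise}}}\operatorname{cl}\bigl(X(t,h,h)\bigr). \tag{4}$$

**Output.** Accept if $(0,b,n)$ is certified for some $b\ge\max_i\ell_i$.

**Lemma 7.**

(a) Within an epoch, $F(h)$ and $Z(a,b,h)$ are closed and nondecreasing in $h$, and $Z(a,b,h)\subseteq F(h)$.

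(b) If $z\in F(h)$ is either the least element of a block or equal to $N(a,b,h)$, then $z\in Z(a,b,h)$.

(c) If $(a,t,h)$ and $(t,b,h)$ are certified, so is $(a,b,h)$.

*Proof.* (a) Use induction on $b-a$. By (E1), each $Z(t,b,\cdot)$ is nondecreasing on the epoch, so $F$ is too. The claims about $Z$ then follow by induction on $h$.

(b) Let $I$ be the block of $z$. The relevant checkpoint $h_0$ for $I$ satisfies $h_0\le h$. The set $Z(a,b,h_0)=F(h_0)$ contains an element of $I$ that is at most $z$. Now apply (a).

(c) The number $N(a,b,h)=N(a,t,h)+N(t,b,h)$ belongs to $X(t,h,h)$. By (3) it belongs to $F(h)$. Apply (b). ∎

## 6. Soundness

A *witness* for an integer $z$ at the state $(a,b,h)$ is a pair $(P,j)$. Here $P$ is a packing of agents of $B(a,b,h)$ with sizes strictly between $a$ and $b$. The integer $j\ge1$ counts planned groups of size $b$. Writing $\nu(x)=P(x,b-1)+j$, we require:

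- **(W1)** $|U|+jb\le z$, where $U$ is the union of $B(a,b,D(b))$ and the groups of $P$.
- **(W2)** $P(x,y)\ge\kappa(x,y)$ for $a\le x\le y<b$.
- **(W3)** $N(x,b,e(x,b,h))\le\Lambda_{\nu(x)-1}(x)+b$ for $a\le x<b$.
- **(W4)** $z\le\sum_{i=1}^{\nu(a)}\min\{b,\lambda_i(a)\}$.

By (W2), $\nu(x)>\kappa(x,b-1)$, and so $\lambda_{\nu(x)}(x)\ge b$. Hence the right side of (W4) equals $\nu(a)b-\Psi(a,b)$. This has two consequences:

- A witness for $z$ is a witness for every larger element of the same block.
- If $(P,j)$ is a witness for $z$, then $(P,j+1)$ is a witness for $z+b$.

**Lemma 8.** Suppose $N(a,b,h)$ has a witness at $(a,b,h)$. Then there is a packing $P^+$ of agents of $B(a,b,h)$, with sizes in $(a,b]$, such that the following hold for $a\le x<b$, where $\nu(x)=P^+(x,b)$:

- **(C1)** $P^+(x,y)\ge\kappa(x,y)$ for $x\le y<b$.
- **(C2)** $N(x,b,h)\le\Lambda_{\nu(x)}(x)$.
- **(C3)** $N(a,b,h)\le\sum_{i=1}^{\nu(a)}\min\{b,\lambda_i(a)\}$.
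- **(C4)** $\kappa(B(x,b,h))\le\nu(x)$.

*Proof.* By (W1), at least $jb$ agents of the box are outside $U$. They all accept $b$. Form $j$ groups of size $b$ from them and add these groups to $P$. This gives $P^+$, and the two definitions of $\nu$ agree. Now (C1) is (W2), and (C3) is (W4). Property (C2) follows from (W3) and (E3).

For (C4), let $S=B(x,b,h)$ and $m=\kappa(S)$, and assume $m\ge1$. Apply Lemma 4(a) to the last greedy bin, with $x_0=x$. We obtain $m'$, an integer $x'$ with $x\le x'<b$, and a set $T\subseteq B(x',b,h)$. Lemma 4(b) gives
$$m'\le\kappa(x,x')\qquad\text{and}\qquad |T|=1+\sum_{i=1}^{m-m'-1}\mu_i(T)>\Lambda_{m-m'-1}(x').$$
By (C1), $P^+(x,x')\ge m'$. By (C2), $\nu(x')\ge m-m'$. Adding these gives $\nu(x)\ge m$. ∎

**Lemma 9.** Every $z\in Z(a,b,h)$ has a witness at $(a,b,h)$.

*Proof.* Use induction on $b-a$, and let $e=e(a,b,h)$. We have $Z(a,b,h)\subseteq F(h)$, and closure preserves witnesses. So we may assume that $z\in W$ and that $z$ belongs to $X_0$ or to some $X(t,g,h)$ with $(t,g)$ admissible. In particular $z\ge N(a,b,e)$. By (E1), $e(x,b,h)\le e$ for $a\le x<b$.

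*Case 1: $z=jb\in X_0$.* No agent lies in $(a,b-1]$, so $\lambda_i(x)\ge b$ for all $i$ and all $x\ge a$. Then $(\emptyset,j)$ satisfies (W1), (W2) and (W4). It satisfies (W3) because $N(x,b,e)\le jb\le\Lambda_{j-1}(x)+b$.

*Case 2: $z\in X(t,g,h)$.* Write $z=N(a,t,g)+z_2$, so that $z_2\ge N(t,b,e)$. By induction, $z_2$ has a witness $(P_2,j)$ at $(t,b,h)$. Put $p=P_2(t,b-1)+j\ge1$. Then
$$z_2\le\sum_{i=1}^p\min\{b,\lambda_i(t)\}. \tag{5}$$
By induction and Lemma 8, the certified state $(a,t,g)$ has a packing $P_1$ satisfying (C1)–(C4). Write $\nu_1(x)=P_1(x,t)$. We show that $(P_1\cup P_2,j)$ is a witness for $z$. For $a\le x<t$ it has $\nu(x)=\nu_1(x)+p$.

**(W1).** Since $g\ge D(b)$, the agents of $U$ with $\ell_i\le t$ belong to $B(a,t,g)$. The other agents of $U$ number at most $z_2-jb$.

**(W2).** Let $a\le x<t$ and $y<b$. An agent lying in $(x,y]$ has index at most $D(b)\le g$. So it either belongs to $B(x,t,g)$ or lies in $(t,y]$. By (C4),
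$$\kappa(x,y)\le\nu_1(x)+\kappa(t,y). \tag{6}$$
This proves (W2) for $x<t\le y$. The other cases are inherited from $P_1$ and $P_2$.

Taking $y=\min\{b,\lambda_i(t)\}-1$ in (6) also gives
$$\lambda_{\nu_1(x)+i}(x)\ge\min\{b,\lambda_i(t)\}\qquad(a\le x<t,\ i\ge1). \tag{7}$$

**(W4).** Add (C3) for $(a,t,g)$ to (5), and apply (7) with $x=a$.

**(W3).** For $x\ge t$ this is inherited. For $x<t$ we claim that
$$N(x,b,e)\le N(x,t,g)+z_2.$$
If $g\ge e$, this follows from $z_2\ge N(t,b,e)$. If $g<e$, then
$$N(x,b,e)=N(a,b,e)-N(a,x,e)\le z-N(a,x,g)=N(x,t,g)+z_2.$$
Now bound $N(x,t,g)$ by (C2). In (5), bound the first $p-1$ terms by (7) and the last term by $b$. This gives $N(x,b,e)\le\Lambda_{\nu_1(x)+p-1}(x)+b$, which implies (W3). ∎

Suppose the algorithm accepts because $(0,b,n)$ is certified with $b\ge\max_i\ell_i$. Lemmas 8 and 9 give a packing $P^+$. It is rich: use (C1) for $y<b$, use (C4) for $x<b\le y$, and note that $\kappa(x,y)=0$ for $x\ge b$. By Theorem 5, a wonderful partition exists.

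## 7. Completeness

A *staircase* for the state $(a,b,h)$ consists of
$$a=t_0<t_1<\dots<t_m<b\qquad\text{and}\qquad h\ge h_1\ge\dots\ge h_m\ge D(b),$$
with $m\ge0$, such that each $(t_{i-1},t_i,h_i)$ is certified and $N(t_m,b,D(b))=0$. Its *weight* is $w=\sum_iN(t_{i-1},t_i,h_i)$. Clearly $w\le N(a,b,h)$.

**Lemma 10.** Suppose $(a,b,h)$ has a staircase of weight $w$. If $j\ge1$, $z=w+jb\in W$ and $z\ge N(a,b,h)$, then $z\in Z(a,b,h)$.

*Proof.* Use induction on $b-a$, and then on $h$.

We first show that $z\in F(h)$. If $m=0$, then $z\in X_0$. Otherwise, deleting the first box leaves a staircase for $(t_1,b,h)$. Its weight $w'$ satisfies
$$w'\le N(t_1,b,h)\le w'+jb.$$
Let $j'\le j$ be the least positive integer with $w'+j'b\ge N(t_1,b,h)$. By (3), the number $w'+j'b$ lies in the window of $(t_1,b,h)$. By induction it lies in $Z(t_1,b,h)$. Hence
$$z\in X(t_1,h_1,h), \tag{8}$$
and so $z\in F(h)$.

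If $h$ is a checkpoint, we are done. If $z$ is the least element of its block, we are done by Lemma 7(b). Assume that neither holds. Then $h-1$ is in the same epoch as $h$.

If no $h_i$ equals $h$, the staircase is also one for $(a,b,h-1)$. Induction and Lemma 7(a) finish this case.

Otherwise, merge all boxes of height $h$ into one, using Lemma 7(c). This does not change the weight. So we may assume that $h_1=h$ and that all other heights are smaller. The proof of (8) applies to this staircase too.

If $(a,t_1,h)$ is a rise, then (4) and (8) give $z\in Z(a,b,h)$.

If it is not a rise, then $(a,t_1,h-1)$ is certified. Lowering $h_1$ by one gives a staircase for $(a,b,h-1)$ of weight $w-\epsilon$, where
$$\epsilon=N(a,t_1,h)-N(a,t_1,h-1)\in\{0,1\}.$$
We have $z-\epsilon\ge N(a,b,h-1)$, and $z-\epsilon$ lies in the block of $z$. By induction, $z-\epsilon\in Z(a,b,h-1)$. Lemma 7(a) now gives $z\in Z(a,b,h)$. ∎

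**Lemma 11.** Let $(a,b,h)$ be a state. If $B(a,b,h)$ can be partitioned into groups, the largest of which has size $b$, then $(a,b,h)$ is certified.

*Proof.* Use induction on $b-a$. Write $s(i)$ for the size of the group of agent $i$. Among the partitions in the statement, choose one that maximizes $\sum_i i\cdot s(i)$. Then
$$i<i'\ \text{ and }\ \ell_i\le s(i')\quad\Longrightarrow\quad s(i)\le s(i'). \tag{9}$$
Otherwise we could swap $i$ and $i'$, since $r_i\le r_{i'}$, and the sum would increase.

Let $A=\{i:s(i)<b\}$. This set contains $B(a,b,D(b))$. We build a staircase, starting from $t_0=a$. We maintain the invariant that every $i\in A$ with $\ell_i\le t_k$ has $s(i)\le t_k$.

Suppose some $i\in A$ has $\ell_i>t_{k-1}$. Let $g_k$ be the largest such index, and put
$$t_k=s(g_k),\qquad h_k=\max\{g_k,D(b)\}.$$
Since $A\supseteq B(a,b,D(b))$, we have $B(t_{k-1},t_k,h_k)=B(t_{k-1},t_k,g_k)$.

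By (9), every agent $i$ of this box has $s(i)\in(t_{k-1},t_k]$. Conversely, the invariant and the choice of $g_k$ show that every agent with $s(i)\in(t_{k-1},t_k]$ belongs to the box. So the box is a union of groups, the largest of size $t_k$. By induction, $(t_{k-1},t_k,h_k)$ is certified. The box contains every $i\in A$ with $\ell_i\in(t_{k-1},t_k]$, so the invariant is maintained.

The indices $g_k$ decrease. When the process stops, we have a staircase of weight $|A|$. Since $N(a,b,h)=|A|+jb$ for some $j\ge1$, Lemma 10 and (3) show that $(a,b,h)$ is certified. ∎

Suppose a wonderful partition exists, with largest size $b$. Then $b\ge\max_i\ell_i$, and $B(0,b,n)$ contains all agents. By Lemma 11, the algorithm accepts.

## 8. Running time

After processing a pair $(a,t)$, we build two lookup tables in $O(n)$ time. One gives the first height at which $N(a,t,\cdot)$ reaches a given value. The other gives the first certified height at or above a given height.

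**One evaluation of $F(h)$ takes $O(n)$ time.** The set $X_0$ is handled in constant time. For the rest, enumerate:

- fewer than $b$ values of $t$;
- the at most three intervals of $Z(t,b,h)$;
- the $O(n/b)$ values of $j$ with $jb\le n+2b$;
- the at most three blocks $[u,v]$ of $W$.

For each choice, the permitted values of $z'+jb$ form an interval $[\alpha,\beta]$. Skip the choice if this interval is empty. Otherwise look up the least $g\ge D(b)$ such that $(a,t,g)$ is certified and $N(a,t,g)+\beta\ge u$.

Suppose this $g$ exists, $g\le h$, and $\max\{u,N(a,t,g)+\alpha\}\le v$. Then this maximum is the least element that the choice contributes to the block. In all other cases the choice contributes nothing. There are $O(n)$ choices, and each takes constant time.

**Checkpoints.** The condition $\min I\in F(h)$ is monotone in $h$. The heights with $N(a,b,h)\in I$ form an interval. On that interval the condition $N(a,b,h)\in F(h)$ is monotone, because $F$ is closed and nondecreasing. So binary search finds all checkpoints of an epoch with $O(\log n)$ evaluations. By (E4), the total cost is $O(n^3\log^3n)$.

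**Other heights.** Split each $(a,t)$-epoch into at most three stretches, according to the block that contains $N(a,t,h)$. By Lemma 7(a), the certified heights form a final segment of each stretch. So each epoch contains at most three rises, and there are $O(n^2\log^2n)$ rises in all.

Store the rises in lists indexed by $(a,h)$. A rise is used in (4) at most once for each $b$. Each use takes constant time: both $W$ and $Z(t,b,h)$ have diameter at most $2b$, so only $O(1)$ values of $j$ matter. The total cost of (4) is $O(n^3\log^2n)$.

**Constructing the partition.** Follow the proofs of Lemmas 8 and 9 down from the accepting state, re-evaluating $F$ to find each decomposition. Each step splits $(a,b)$ into $(a,t)$ and $(t,b)$, so there are $O(n)$ steps. This gives a rich packing in $O(n^2)$ time. Theorem 5 turns it into a wonderful partition in $O(n^3)$ time.

This proves Theorem 1. ∎

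## 9. The reduction from Clique

Notation in this section is independent of the previous sections. We use an intermediate problem.

**Orthogonal Triangle.** We are given vectors $u_c(p),v_c(p)\in\{0,1\}^d$ for $c\in\{1,2,3\}$ and $p\in[1,K]$. Decide whether there are $p_1,p_2,p_3$ with
$$v_1(p_1)\perp u_2(p_2),\qquad v_2(p_2)\perp u_3(p_3),\qquad v_3(p_3)\perp u_1(p_1). \tag{10}$$

**Proposition 12.** Orthogonal Triangle reduces in $O(Kd^4)$ time to Hiking with $O(Kd^4)$ agents.

*Proof of Theorem 2 from Proposition 12.* List the $K\le V^k$ cliques of size $k$. If there are none, output a fixed no-instance. Put $d=V$. Let $u_c(p)$ indicate the vertices of the $p$-th clique. Let $v_c(p)$ indicate the vertices that are not common neighbours of that clique; these include its own vertices. Then $v_c(p)\perp u_{c'}(p')$ exactly when the two cliques are disjoint and completely joined. So (10) is solvable exactly when there is a $3k$-clique. ∎

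*Proof of Proposition 12.* We build three chains of groups. Each chain is forced to choose one parameter $p$, and this choice determines which of its groups have a vacant place.

**Ranges.** Put $m=4d+1$, $g=3(m+1)$, $\Delta=(m+1)K$ and $M=g^2\Delta$. For chain $c$ and $1\le i\le m+1$, let
$$\beta_{c,i}=M+\bigl((c-1)(m+1)+i-1\bigr)\Delta.$$
We omit $c$ when discussing a single chain. Its $i$-th *range* is $[\beta_i+1,\beta_i+K]$ for $i\le m$, and $[\beta_{m+1},\beta_{m+1}+mK]$ for $i=m+1$. The $g$ ranges are disjoint and lie in $[M,M+g\Delta)$.

Split ranges $2,\dots,m$ of each chain into $2d$ consecutive pairs. The first $d$ pairs form the *left half*, associated with $u_c$. The last $d$ pairs form the *right half*, associated with $v_c$. Form three *couples* of halves:

- the right half of chain 1 and the left half of chain 2;
- the right half of chain 2 and the left half of chain 3;
- the left half of chain 1 and the right half of chain 3.

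Number the pairs of each half $1,\dots,d$, starting with the pair farthest from the coupled half. In each pair, the range farther from the coupled half is *outer* and the other is *inner*.

**Holes.** Given a chain's parameter $p$, place one *hole* in each of its pairs. In pair $k$ of a half, the hole is in the outer range if coordinate $k$ of the associated vector is 1. Otherwise it is in the inner range.

Let $H_i(p)$ be the number of holes in the first $i$ ranges of the chain. Then $H_0=H_1=0$, $H_m=2d$, and $|H_i(p)-H_i(p')|\le1$. For $0\le i\le m$ and $2\le q\le K$, put
$$L_i(q)=i-H_i(q)+H_i(q-1).$$
Thus $L_0(q)=0$, $L_m(q)=m$, and $L_i(q)\ge1$ for $i\ge1$.

**Agents.** There are three kinds.

- *Testers.* For each couple and each $k\in[1,d]$ there are two testers. The long tester accepts the smallest interval containing the outer ranges of the two pairs numbered $k$. The short tester accepts the smallest interval containing their inner ranges.
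- *Links.* Each chain has $L_i(q)$ agents of type $(i,q)$, for $1\le i\le m$ and $2\le q\le K$. They accept $[\beta_i+q,\ \beta_{i+1}+q-1]$ if $i<m$, and $[\beta_m+q,\ \beta_{m+1}+mK]$ if $i=m$.
- *Anchors.* Each range has anchors who accept exactly that range. Their numbers are fixed below.

**Intended groups.** Fix a chain with parameter $p$. For $i\le m$, its intended group $i$ consists of:

- the anchors of range $i$;
- the links of type $(i,q)$ with $q\le p$;
- the links of type $(i-1,q)$ with $q>p$;
- one vacant place if range $i$ has a hole.

When $p-1$ changes to $p$, the size of this group changes by
$$L_i(p)-L_{i-1}(p)+\bigl(H_i(p)-H_{i-1}(p)\bigr)-\bigl(H_i(p-1)-H_{i-1}(p-1)\bigr)=1.$$
Choose the number of anchors so that the size is $\beta_i+1$ for $p=1$. This number is at least $M-mK>0$. The size is then $\beta_i+p$ for every $p$.

Range $m+1$ has $\beta_{m+1}$ anchors. Its intended group consists of these anchors and the links of type $(m,q)$ with $q>p$. Its size is $\beta_{m+1}+m(K-p)$.

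Every link and anchor belongs to exactly one intended group and accepts its size. The intended sizes of chain $c$ sum to $S_c=\sum_i\beta_{c,i}+mK$, whatever $p$ is. There are $6d$ holes and $6d$ testers, so $n=S_1+S_2+S_3$. Since $n$ is a sum of $g$ sizes from $[M,M+g\Delta)$,
$$gM\le n<(g+1)M.$$
In particular $n=O(Kd^4)$, and all intervals lie in $[1,n]$.

**Claim A.** *For parameters $p_1,p_2,p_3$, the testers can fill the holes if and only if (10) holds.*

Suppose (10) holds. For each couple and each $k$, at most one of the two holes is outer. The short tester takes an inner hole, and the long tester takes the other hole.

Conversely, suppose the holes are filled. Consider first the couple that joins chains 1 and 3. Its two holes numbered $k$ can be filled only by its own testers numbered at most $k$. By induction on $k$, they are filled by its two testers numbered $k$. The short one can fill neither outer hole, so the two holes are not both outer.

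This uses up all testers of that couple. The other two couples span disjoint intervals, so the same argument applies to each. Hence (10) holds.

**Claim B.** *Every wonderful partition consists of the intended groups for some $p_1,p_2,p_3$, with testers in the holes.*

The anchors force a group in each of the $g$ ranges. Every group has size at least $M$, and $n<(g+1)M$. So there are no other groups.

Fix a chain $c$, and let its first $m$ sizes be $\beta_i+q_i$. If $q_i<q_{i+1}$, a link of type $(i,q_{i+1})$ accepts none of the group sizes. Hence $q_1\ge\dots\ge q_m$.

The last group of the chain must contain its anchors and all links of type $(m,q)$ with $q>q_m$. So the sizes in the chain sum to at least
$$\sum_{i=1}^m(\beta_i+q_i)+\beta_{m+1}+m(K-q_m)=S_c+\sum_{i=1}^m(q_i-q_m).$$
The three chains together sum to exactly $S_1+S_2+S_3$. Therefore, within each chain, all $q_i$ are equal and the last group has no further members. Every remaining link and anchor then has only its intended group available. The places left over are exactly the holes, and the testers fill them.

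Claims A and B prove the proposition. ∎

## 10. Scope

Theorem 2 also applies to the deletion and maximum-satisfaction variants in [2], since they contain Hiking. Theorem 1 does not address those variants. It also uses the natural order of sizes, so it does not cover intervals in a permuted order. Whether fast matrix multiplication gives a truly subcubic algorithm for Hiking remains open.

## References

1. G. J. Woeginger. Core stability in hedonic coalition formation. SOFSEM 2013.
2. A. Constantinescu, P. Lenzner, R. Reiffenhäuser, D. Schmand, G. Varricchio. Solving Woeginger's hiking problem: Wonderful partitions in anonymous hedonic games. ICALP 2024, 48:1–48:18. arXiv:2311.02067.
3. G. Even, R. Levi, D. Rawitz, B. Schieber, S. Shahar, M. Sviridenko. Algorithms for capacitated rectangle stabbing and lot sizing with joint set-up costs. *ACM Transactions on Algorithms* 4(3), 2008.
4. P. Baptiste. Scheduling unit tasks to minimize the number of idle periods: a polynomial time algorithm for offline dynamic power management. SODA 2006.
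5. A. Abboud, A. Backurs, V. Vassilevska Williams. If the current clique algorithms are optimal, so is Valiant's parser. *SIAM Journal on Computing* 47(6):2527–2555, 2018.
6. J. Nešetřil, S. Poljak. On the complexity of the subgraph problem. *Commentationes Mathematicae Universitatis Carolinae* 26(2), 1985.
7. J. Chang, H. N. Gabow, S. Khuller. A model for minimizing active processor time. arXiv:1208.0312.
8. The Hyperclique Hypothesis is False. arXiv:2611.03880, 2026.
9. Exhaustive Search Is Hard to Beat in Constant Depth for Hyperclique and Orthogonal Vectors. arXiv:2611.06231, 2026.
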